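\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\uuu}{\mathbf{u}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\begin{document}

\title[On uniform rigidity sequences]{On uniform rigidity sequences of weakly mixing homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An increasing sequence $\uuu=(n_k)$ of natural numbers is a uniform rigidity sequence of a homeomorphism $T$ if $T^{n_k}\to\id$ uniformly. We prove that for a compact connected surface $M$ the following are equivalent: 1) $\chi(M)\geq 0$ and $n_k\alpha\to 0 \pmod 1$ for some irrational $\alpha$, 2) $\uuu$ is a uniform rigidity sequence of a non-periodic homeomorphism of $M$, 3) $\uuu$ is a uniform rigidity sequence of an area-preserving weakly mixing homeomorphism of $M$. No growth condition on $\uuu$ is needed, and on the torus the homeomorphism can be chosen strictly ergodic. We also characterize the uniform rigidity sequences of topologically weakly mixing systems, of ergodic systems and of minimal systems on arbitrary compact metric spaces. This solves a problem of Donoso and Shao and answers a question of James, Koberda, Lindsey, Silva and Speh.
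\end{abstract}

\maketitle

\section{Introduction}

{\bf Rigidity along a sequence}.
Throughout, $\uuu=(n_k)_{k\in\NN}$ is an increasing sequence of natural numbers. We write $\TT=\RR/\ZZ$ and $e(t)=e^{2\pi i t}$, and $\|t\|$ is the distance from $t\in\TT$ to $0$. The sequence $\uuu$ determines the subgroup
\[
s_\uuu(\TT):=\{\beta\in\TT:\ n_k\beta\to 0\}.
\]
A {\it system} is a homeomorphism $T$ of a compact metric space. It is {\it non-periodic} if $T^n\neq\id$ for all $n\in\NN$, {\it strictly ergodic} if it is minimal and uniquely ergodic, and {\it topologically weakly mixing} if $T\times T$ is transitive. The words {\it weakly mixing} alone always refer to an invariant probability measure.

(A) {\it Rigidity sequences}. One calls $\uuu$ a {\it rigidity sequence} if there is an ergodic automorphism $T$ of a non-atomic standard probability space such that $f\circ T^{n_k}\to f$ for every $f\in L^2$. These sequences were studied systematically in \cite{BJLR, EG}. Adams \cite{Ad} proved that $T$ can always be chosen weakly mixing. Fayad and Thouvenot \cite{FT} gave a spectral proof of this for the rigidity sequences of irrational rotations.

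(B) {\it Uniform rigidity sequences}. A system $T$ is {\it uniformly rigid along} $\uuu$, and $\uuu$ is a {\it uniform rigidity sequence} of $T$, if $T^{n_k}\to\id$ uniformly. Uniform rigidity was introduced by Glasner and Maon \cite{GM}, who showed that it is compatible with minimality and topological weak mixing. It is also compatible with strict ergodicity and weak mixing \cite{GW}. In these examples the sequence is produced together with the system. Much less is known when the sequence is given in advance. James, Koberda, Lindsey, Silva and Speh posed the following question.

\begin{problem} {\rm (\cite[Question 4.2]{JKLSS})} \label{prJ}
Which sequences are uniform rigidity sequences of systems with a non-atomic ergodic measure?
\end{problem}

Donoso and Shao \cite{DS} proved that a non-periodic ergodic automorphism which is rigid along $\uuu$ has a topologically weakly mixing model which is uniformly rigid along a {\it subsequence} of $\uuu$. They asked what happens for the whole sequence.

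\begin{problem} {\rm (\cite[Problem 1.3]{DS})} \label{prDS}
Under which conditions is $\uuu$ a uniform rigidity sequence of a non-periodic topologically weakly mixing system? Is there a rigidity sequence which is not a uniform rigidity sequence?
\end{problem}

(C) {\it Growth conditions}. Yancey \cite{Yan} constructed topologically weakly mixing homeomorphisms of $\TT^2$ which are uniformly rigid along prescribed sequences of sufficiently fast growth. Kunde \cite{Kun} obtained weakly mixing diffeomorphisms of $\TT^2$, both smooth and real-analytic. In both papers the required growth is superexponential, so that even the Fibonacci numbers are not covered.

(D) {\it $T$-sequences}. Following Zelenyuk and Protasov \cite{ZP}, $\uuu$ is a {\it $T$-sequence} if it converges to zero in some Hausdorff group topology on $\ZZ$. Every rigidity sequence is a $T$-sequence, since one can take the topology induced by the weak topology on the powers of the automorphism. The relations between these two notions are studied in \cite{BGM}.

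\medskip

{\bf The main results}.
Our first theorem settles Problems \ref{prJ} and \ref{prDS} for surfaces, which may be non-orientable and may have boundary. An {\it area} on a compact connected surface is a non-atomic Borel probability measure of full support which vanishes on the boundary. Any two areas are related by a homeomorphism \cite{OU}, so it does not matter which one is chosen.

\begin{theorem} \label{tSurf}
Let $M$ be a compact connected surface. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\chi(M)\geq 0$ and $s_\uuu(\TT)$ contains an irrational number.
\item[{\rm (ii)}] $\uuu$ is a uniform rigidity sequence of a non-periodic homeomorphism of $M$.
\item[{\rm (iii)}] $\uuu$ is a uniform rigidity sequence of an area-preserving weakly mixing homeomorphism of $M$.
\end{enumerate}
\end{theorem}

On tori we obtain strict ergodicity as well. Here $\TT^\infty$ stands for $\TT^\NN$.

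\begin{theorem} \label{tTor}
Let $2\leq d\leq\infty$, and assume that $n_kv\to 0$ for some $v\in\TT^d$ of infinite order. Then there is a strictly ergodic homeomorphism of $\TT^d$ which preserves the Haar measure, is weakly mixing, and is uniformly rigid along $\uuu$. In particular, such a homeomorphism of $\TT^\infty$ exists whenever $s_\uuu(\TT)$ is infinite.
\end{theorem}

The next theorem solves both parts of Problem \ref{prDS} in general.

\begin{theorem} \label{tTop}
The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\uuu$ is a $T$-sequence.
\item[{\rm (ii)}] $\uuu$ is a uniform rigidity sequence of a non-periodic system.
\item[{\rm (iii)}] $\uuu$ is a uniform rigidity sequence of a topologically weakly mixing homeomorphism of the Hilbert cube.
\end{enumerate}
In particular, every rigidity sequence satisfies {\rm (iii)}.
\end{theorem}

For a sequence $\varepsilon=(\varepsilon_k)$ of positive numbers tending to zero, set
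\[
U_\varepsilon:=\Big\{\sum_{k=1}^K a_kn_k:\ K\in\NN,\ a_k\in\ZZ,\ \sum_{k=1}^K|a_k|\varepsilon_k<1\Big\}.
\]
In these terms we answer Problem \ref{prJ} and its analogue for minimal systems.

\begin{theorem} \label{tErg}
The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\uuu$ is a uniform rigidity sequence of a system with a non-atomic ergodic measure (respectively, of an infinite minimal system).
\item[{\rm (ii)}] $\uuu$ is a uniform rigidity sequence of a system with a non-atomic weakly mixing measure of full support (respectively, of an infinite minimal topologically weakly mixing system).
\item[{\rm (iii)}] For every $q\in\NN$ there are $\varepsilon$ and a set $A\subseteq\ZZ$ of positive upper density (respectively, a syndetic set $A\subseteq\ZZ$) such that $(A-A)\cap(q+U_\varepsilon)=\emptyset$.
\end{enumerate}
\end{theorem}

Together with a theorem of Griesmer \cite{Gri}, this shows that the answer to the second part of Problem \ref{prDS} changes once a non-atomic ergodic measure is required.

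\begin{corollary} \label{cGri}
There is a rigidity sequence which is not a uniform rigidity sequence of any system with a non-atomic ergodic measure, and hence of any infinite minimal system.
\end{corollary}

\begin{remark} {\em
(1) The Fibonacci numbers satisfy the arithmetic condition of Theorem \ref{tSurf}. So do the denominators of the convergents of any irrational number, and so does every sequence with $n_{k+1}/n_k\to\infty$, for which $s_\uuu(\TT)$ is uncountable \cite{Egg}.

(2) For $n_k=2^k$ the group $s_\uuu(\TT)$ consists of the dyadic rationals. Thus $(2^k)$ is a uniform rigidity sequence of a strictly ergodic weakly mixing homeomorphism of $\TT^\infty$, but of no non-periodic homeomorphism of a compact surface.

(3) Unlike the results of \cite{Kun}, our theorems concern homeomorphisms. For a smooth version with Liouville rotation numbers see Remark \ref{rSmooth}.

(4) We use approximation by conjugation \cite{AK} in its Baire category form \cite{FH}. The rotation is kept fixed, and the conjugating map is composed of many small steps. At each time $n_k$ essentially only one step fails to commute with the rotation. The idea of separating the errors in time in this way appears, for spectral measures, in \cite{FT}.}
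\end{remark}

Section \ref{secAux} contains the category argument and the facts on surfaces that we need. Theorem \ref{tTor} is proved in Section \ref{secTor}. In Section \ref{secAnn} we carry out a construction on the annulus, and in Section \ref{secSurf} we deduce Theorem \ref{tSurf}. The remaining results are proved in Section \ref{secGen}, and the last section contains two questions.

\section{Auxiliary results} \label{secAux}

It is convenient to put $n_0:=1$ from now on.

\subsection{Null sequences in the circle}

\begin{lemma} \label{lHump}
Let $E$ be an infinite subgroup of $s_\uuu(\TT)$ and let $m,N\in\NN$. Then there are $\beta_1,\dots,\beta_m\in E$ such that
\begin{enumerate}
\item[{\rm (1)}] $\sum_{j=1}^m\|n_k\beta_j\|<1$ for every $k\geq 0$;
\item[{\rm (2)}] the sums $\sum_{j=1}^m l_j\beta_j$, where $l_j\in\ZZ$ and $|l_j|\leq N$, are pairwise distinct.
\end{enumerate}
\end{lemma}

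\begin{proof}
The group $E$ is dense in $\TT$. So it suffices to show that if $\beta_1,\dots,\beta_{j-1}$ satisfy (1) and (2), then every sufficiently small non-zero $\beta\in E$ can be taken as $\beta_j$.

The numbers $c_k:=\sum_{i<j}\|n_k\beta_i\|$ are less than $1$ and tend to $0$. Choose $k_0$ such that $c_k<1/2$ for $k>k_0$. Then $c_k+\|n_k\beta\|<1$ for $k>k_0$ and every $\beta$. For the finitely many $k\leq k_0$ the same inequality holds if $\beta$ is small. Condition (2) is preserved as soon as $2N\|\beta\|$ is positive, less than $1$, and less than all distances between distinct sums $\sum_{i<j}l_i\beta_i$.
\end{proof}

\subsection{A Baire space of uniformly rigid homeomorphisms}

Let $(M,\rho)$ be a compact metric space with a Borel probability measure $\mu$ of full support, and let $\mathcal{H}$ be the group of all $\mu$-preserving homeomorphisms of $M$. Set
\[
\rho_\infty(S,T):=\max_{z\in M}\rho(Sz,Tz).
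\]
On the set $\mathcal{H}_\uuu$ of all $T\in\mathcal{H}$ which are uniformly rigid along $\uuu$ we use the metric
\[
D(S,T):=\sup\{\rho_\infty(S^n,T^n):\ n=\pm n_k,\ k\geq 0\}.
\]
This metric is complete. Indeed, as $n_0=1$, a $D$-Cauchy sequence $(T_i)$ converges uniformly, together with its inverses, to some $T\in\mathcal{H}$. Then $T_i^{\pm n_k}\to T^{\pm n_k}$ uniformly in $k$, and hence $T^{n_k}\to\id$. Every $H\in\mathcal{H}$ is uniformly continuous, so the map $T\mapsto HTH^{-1}$ is a homeomorphism of $(\mathcal{H}_\uuu,D)$.

Let $R\in\mathcal{H}_\uuu$ be an isometry of $M$. Then $L^2(\mu)$ is the orthogonal sum of the eigenspaces of $R$. For $\lambda\in\TT$, let $P_\lambda$ be the orthogonal projection onto $\{F:\ F\circ R=e(\lambda)F\}$. If $F$ is continuous, then $P_\lambda F$ is the uniform limit of $\frac1N\sum_{n<N}e(-n\lambda)F\circ R^n$. So $P_\lambda$ is a contraction in the supremum norm too.

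\begin{definition} \label{dDisp}
Let $p\in\{2,\infty\}$. A subgroup $\mathcal{G}$ of $\mathcal{H}$ is called {\em $p$-dispersive for $R$} if for every $F\in C(M)$ with $\int F\,d\mu=0$ and every $\eta>0$ there is $h\in\mathcal{G}$ such that
\[
D(hRh^{-1},R)<\eta\quad\mbox{and}\quad \sup_{\lambda\in\TT}\|P_\lambda(F\circ h)\|_p<\eta .
\]
\end{definition}

It is enough to check this condition on a uniformly dense set of functions $F$ of mean zero.

\begin{proposition} \label{pBaire}
Let $\mathcal{A}$ be the $D$-closure of $\{HRH^{-1}:H\in\mathcal{G}\}$.
\begin{enumerate}
\item[{\rm (i)}] If $\mathcal{G}$ is $2$-dispersive for $R$, then a generic $T\in\mathcal{A}$ is weakly mixing with respect to $\mu$.
\item[{\rm (ii)}] If $\mathcal{G}$ is $\infty$-dispersive for $R$, then a generic $T\in\mathcal{A}$ is weakly mixing and strictly ergodic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(F_i)$ be a uniformly dense sequence in the space of continuous functions of mean zero. For $i,j\in\NN$ the sets
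\[
\begin{split}
W_{i,j}&:=\Big\{T\in\mathcal{A}:\ |\langle F_i\circ T^n,F_i\rangle|<\tfrac1j \mbox{ for some } n\Big\},\\
V_{i,j}&:=\Big\{T\in\mathcal{A}:\ \Big\|\frac1N\sum_{n<N}F_i\circ T^n\Big\|_\infty<\tfrac1j \mbox{ for some } N\Big\}
\end{split}
\]
are open. Fix $H\in\mathcal{G}$. Apply Definition \ref{dDisp} to $F_i\circ H$ and a small $\eta$, and set
\[
T:=(Hh)R(Hh)^{-1},\qquad G:=F_i\circ H\circ h .
\]
Then $T\to HRH^{-1}$ as $\eta\to0$, and $F_i\circ T^n\circ H\circ h=G\circ R^n$. By Wiener's lemma,
\[
\lim_{N\to\infty}\frac1N\sum_{n<N}|\langle F_i\circ T^n,F_i\rangle|^2=\sum_\lambda\|P_\lambda G\|_2^4\leq\eta^2\|F_i\|_2^2 .
\]
So $T\in W_{i,j}$ for small $\eta$, and $W_{i,j}$ is dense. In case (ii) the ergodic averages of $G$ converge uniformly to $P_0G$ and $\|P_0G\|_\infty<\eta$, so $V_{i,j}$ is dense as well.

Let $T\in\bigcap W_{i,j}$. If $T$ were not weakly mixing, it would have an eigenfunction $f$ of mean zero with $\|f\|_2=1$. Choosing $i$ with $\|f-F_i\|_2<1/10$, we would get $|\langle F_i\circ T^n,F_i\rangle|>1/2$ for all $n$, a contradiction.

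If $T\in\bigcap V_{i,j}$, then every $T$-invariant probability measure annihilates all $F_i$, and so it equals $\mu$. Since $\mu$ has full support, $T$ is also minimal.
\end{proof}

\subsection{Homeomorphisms of surfaces}

A system is called {\it recurrent} if it is uniformly rigid along some sequence. Note that if $T$ is uniformly rigid along $\uuu$, then so is every power of $T$.

\begin{fact} {\rm (Kolev and P\'erou\`eme \cite{KP})} \label{fKP}
\begin{enumerate}
\item[{\rm (1)}] A recurrent orientation-preserving homeomorphism of the sphere other than the identity has exactly two fixed points.
\item[{\rm (2)}] A recurrent homeomorphism of a compact surface of negative Euler characteristic is periodic.
\end{enumerate}
\end{fact}

Let $g$ be a homeomorphism of $\TT\times\RR$ which preserves the orientation and both ends, let $G$ be a lift of $g$ to $\RR^2$, and set $\sigma(z):=z+(1,0)$. Let $B\subset\RR^2$ be an open disc which projects injectively into $\TT\times\RR$. It is {\it positively} (respectively, {\it negatively}) {\it returning} for $G$ if $G(B)\cap B=\emptyset$ and $G^n(B)\cap\sigma^p(B)\neq\emptyset$ for some $n>0$ and some $p>0$ (respectively, $p<0$).

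\begin{fact} \label{fFr}
\begin{enumerate}
\item[{\rm (1)}] {\rm (Brouwer, see \cite[\S 1]{Fr})} An orientation-preserving homeomorphism of $\RR^2$ with a non-wandering point has a fixed point.
\item[{\rm (2)}] {\rm (Franks \cite[Theorem 2.1]{Fr})} If every point is non-wandering for $g$, and a lift of $g$ has both a positively and a negatively returning disc, then $g$ has a fixed point.
\end{enumerate}
\end{fact}

\section{Proof of Theorem \ref{tTor}} \label{secTor}

Let $M=\TT^d$ be equipped with an invariant metric $\rho$ and the Haar measure, and let $R(x):=x+v$. Denote by $\Gamma$ the group of all continuous homomorphisms $\TT^d\to\TT$. It is the free Abelian group on the coordinate functions.

\begin{lemma} \label{lDir}
For every finite set $\Phi\subset\Gamma\setminus\{0\}$ there is a homomorphism $w:\Gamma\to\RR$ which has no zeros in $\Phi$ and for which the group $E:=\{\xi(v):\ \xi\in\ker w\}$ is infinite.
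\end{lemma}

\begin{proof}
Assume first that $\xi_0(v)$ is irrational for some $\xi_0\in\Gamma$. As $d\geq2$, there is $\xi_1\in\Gamma\setminus\QQ\xi_0$. For all but finitely many $L\in\NN$, the element $\xi:=L\xi_0+\xi_1$ has irrational value at $v$ and satisfies $\Phi\cap\QQ\xi=\emptyset$. Take a $\QQ$-linear map $w:\Gamma\otimes\QQ\to\RR$ with kernel $\QQ\xi$.

Assume now that all coordinates of $v$ are rational, so that $d=\infty$. Choose $K$ such that $\Phi$ lies in the span of the first $K$ coordinate functions. Let $w$ be injective on this span and vanish on the other coordinate functions. Then $E$ contains $v_i$ for all $i>K$. If $E$ were finite, $v$ would have finite order.
\end{proof}

\begin{proposition} \label{pTor}
The group $\mathcal{H}$ is $\infty$-dispersive for $R$.
\end{proposition}

\begin{proof}
Trigonometric polynomials are dense in $C(M)$. So, given a finite set $\Phi\subset\Gamma\setminus\{0\}$ and $\eta>0$, it suffices to find $h\in\mathcal{H}$ such that
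\[
D(hRh^{-1},R)\leq\eta\quad\mbox{and}\quad \|P_\lambda\, e(\zeta\circ h)\|_\infty\leq\eta\quad(\zeta\in\Phi,\ \lambda\in\TT).
\]
Take $w$ and $E$ from Lemma \ref{lDir}, and note that $E\subseteq s_\uuu(\TT)$. Let $\gamma:\RR\to M$ be the one-parameter subgroup defined by $\zeta(\gamma(t))=tw(\zeta) \bmod 1$ for $\zeta\in\Gamma$.

{\it Step} 1. {\it The choice of $h$.} Fix $\delta>0$ such that $\rho(\gamma(t),0)\leq\eta$ for $|t|\leq2\pi\delta$. For $\zeta\in\Phi$ consider the absolutely convergent Fourier series
\[
e\big(\delta w(\zeta)\cos2\pi s\big)=\sum_{l\in\ZZ}b_{\zeta,l}\,e(ls).
\]
This function is unimodular, so $\sum_l|b_{\zeta,l}|^2=1$. It is non-constant and has degree zero, so it is not a multiple of a character. Hence $b:=\max_{\zeta,l}|b_{\zeta,l}|<1$. Choose first $m$ and then $N$ such that
\begin{equation} \label{eTail}
b^m<\frac\eta2,\qquad \sum_{l\in\ZZ^m,\ \max|l_j|>N}\ \prod_{j=1}^m|b_{\zeta,l_j}|<\frac\eta2\qquad(\zeta\in\Phi).
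\end{equation}
Let $\beta_1,\dots,\beta_m\in E$ be given by Lemma \ref{lHump}, and write $\beta_j=\xi_j(v)$ with $\xi_j\in\ker w$. Set
\[
\varphi(x):=\delta\sum_{j=1}^m\cos2\pi\xi_j(x),\qquad h(x):=x+\gamma(\varphi(x)).
\]
Since $\varphi(x+\gamma(t))=\varphi(x)$, the map $h$ is a homeomorphism with inverse $x\mapsto x-\gamma(\varphi(x))$.

Let $\zeta\in\Gamma\setminus\{0\}$. If $w(\zeta)=0$, then $\zeta\circ h=\zeta$. Otherwise the translation by $\gamma(t)$ multiplies $e(\zeta\circ h)$ by $e(tw(\zeta))$. In both cases $e(\zeta\circ h)$ has integral zero. Thus $h$ preserves the Haar measure.

{\it Step} 2. {\it The two estimates.} For every $n\in\ZZ$ we have
\begin{equation} \label{eConj}
hR^nh^{-1}(x)=x+nv+\gamma\big(\varphi(x+nv)-\varphi(x)\big).
\end{equation}
If $n=\pm n_k$, then Lemma \ref{lHump}(1) gives
\[
|\varphi(x+nv)-\varphi(x)|\leq2\pi\delta\sum_{j=1}^m\|n_k\beta_j\|\leq2\pi\delta .
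\]
Therefore $D(hRh^{-1},R)\leq\eta$. Further, for $\zeta\in\Phi$,
\[
e(\zeta\circ h)=\sum_{l\in\ZZ^m}\Big(\prod_{j=1}^m b_{\zeta,l_j}\Big)\,e\Big(\zeta+\sum_{j=1}^m l_j\xi_j\Big).
\]
The projection $P_\lambda$ retains exactly the terms with $\zeta(v)+\sum_j l_j\beta_j=\lambda$. By Lemma \ref{lHump}(2), at most one of them has $\max|l_j|\leq N$. Now (\ref{eTail}) yields $\|P_\lambda\, e(\zeta\circ h)\|_\infty\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{tTor}}]
The first assertion follows from Propositions \ref{pTor} and \ref{pBaire}(ii). If $s_\uuu(\TT)$ is infinite, apply it to a point $v\in\TT^\infty$ whose coordinates are distinct elements of $s_\uuu(\TT)$.
\end{proof}

\begin{remark} \label{rSmooth} {\em
If $2\leq d<\infty$ and $s_\uuu(\TT)$ contains a Liouville number $\alpha$, the same proof gives a $C^\infty$ diffeomorphism. Take $v=(\alpha,0,\dots,0)$, replace $\mathcal{H}$ by the group of volume-preserving diffeomorphisms, and add a complete $C^\infty$ metric to $D$. Use $\xi_j=q_j\xi$, where $\xi$ is as in the proof of Lemma \ref{lDir}. The number $\xi(v)$ is Liouville, and the proof of Lemma \ref{lHump} accepts any sufficiently small non-zero $\beta_j$. So for any given $r$ we can make all the numbers $q_j^r\|\beta_j\|$ arbitrarily small. By (\ref{eConj}), $hRh^{-1}$ is then $C^r$-close to $R$.}
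\end{remark}

\section{A construction on the annulus} \label{secAnn}

Let $\An:=\TT\times[-1,1]$ be equipped with the normalized Lebesgue measure $\mu$ and the metric $\rho((x,y),(x',y'))=\|x-x'\|+|y-y'|$. Set $R_t(x,y):=(x+t,y)$. We fix an irrational $\alpha\in s_\uuu(\TT)$ and put $R:=R_\alpha$. Let $\mathcal{G}$ be the group of all $H\in\mathcal{H}$ which preserve each boundary circle and commute with $R_{1/2}$.

\begin{proposition} \label{pAnn}
The group $\mathcal{G}$ is $2$-dispersive for $R$.
\end{proposition}

The shears of Section \ref{secTor} cannot be used to move points across the annulus. We replace them by about $\delta^{-2}$ steps of size $\delta$, which do not commute. In a suitable vertical coordinate each step has Lipschitz constant $1+O(\delta^2)$, so the error made in one step is amplified only by a bounded factor.

\subsection{One step}

Consider the vector field
\[
\dot x=\frac{y}{\pi}\sin2\pi x,\qquad \dot y=(1-y^2)\cos2\pi x .
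\]
It is divergence-free and tangent to the boundary. For $0<\delta<1$ write its time-$\delta$ map as $g(s,y)=(s+X(s,y),Y(s,y))$, where $X$ and $Y$ are smooth and $|X|\leq\delta$. For $q\in\NN$ set
\[
g_q(x,y):=\Big(x+\frac1qX(qx,y),\ Y(qx,y)\Big).
\]
This is a lift of $g$ under the covering $(x,y)\mapsto(qx,y)$. It preserves $\mu$ and commutes with $R_{1/q}$, so $g_q\in\mathcal{G}$ for even $q$. As $X$ and $Y$ are Lipschitz, there is a constant $C_0$, independent of $q$ and $t$, such that
\begin{equation} \label{eComm}
\rho_\infty(g_qR_tg_q^{-1},R_t)=\rho_\infty(g_qR_t,R_tg_q)\leq C_0\|qt\|.
\end{equation}

In the interior of $\An$ we also use the coordinate $r\in\RR$ given by $y=\tanh r$. Note that $|y-y'|\leq|r-r'|$. The equations become
\[
\dot x=\frac{\tanh r}{\pi}\sin2\pi x,\qquad \dot r=\cos2\pi x .
\]
Let $(x_t,r_t)$ be the solution starting at $(s,r)$, and set
\[
Z_s(r):=r_\delta=r+\int_0^\delta\cos2\pi x_t\,dt .
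\]
The field is bounded on $\TT\times\RR$ together with all its derivatives. Hence $x_t-s$ and its first two derivatives in $r$ are $O(t)$ for $0\leq t\leq1$, uniformly in $(s,r)$. Consequently $|Z_s(r)-r|\leq\delta$, and there is an absolute constant $C$ such that
\begin{equation} \label{eZ}
|Z_s(r)-r-\delta\cos2\pi s|+|Z_s'(r)-1|+|Z_s''(r)|\leq C\delta^2 .
\end{equation}

Let $d\nu=\frac12dy=\frac12(1-\tanh^2r)\,dr$. For $l\in\ZZ$ define an operator on $L^2(\nu)$ by
\[
Q_lf(r):=\int_\TT f(Z_s(r))\,e(-ls)\,ds .
\]
Since $g$ preserves $\mu$, we have
\begin{equation} \label{ePars}
\int Q_0f\,d\nu=\int f\,d\nu,\qquad \sum_{l\in\ZZ}\|Q_lf\|_2^2=\|f\|_2^2 .
\end{equation}

\begin{lemma} \label{lDiff}
Let $f$ be a $C^2$ function of $y\in[-1,1]$ and let $\eta>0$. For every sufficiently large $\tau$ there is $\delta_0>0$ such that, for $\delta<\delta_0$ and $m=\lfloor\tau/\delta^2\rfloor$,
\[
\|Q_{l_m}\cdots Q_{l_1}f\|_2\leq\Big|\int f\,d\nu\Big|+\eta\qquad\mbox{for all } l_1,\dots,l_m\in\ZZ .
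\]
\end{lemma}

\begin{proof}
All $Q_l$ are contractions, so we may assume that $\int f\,d\nu=0$. Primes denote derivatives in $r$. We first check the Poincar\'e inequality
\begin{equation} \label{ePoin}
\|\psi\|_2\leq2\|\psi'\|_2
\end{equation}
for bounded $C^1$ functions $\psi$ of mean zero with bounded derivative. Put $\Psi:=\psi-\psi(0)$. For $r\geq0$, the tail $\nu([r,\infty))=\frac12(1-\tanh r)$ does not exceed the density of $\nu$ at $r$, and symmetrically for $r\leq0$. Integration by parts on the two half-lines gives $\int|\Psi|^2d\nu\leq2\int|\Psi||\Psi'|\,d\nu$. Hence $\|\psi\|_2\leq\|\Psi\|_2\leq2\|\psi'\|_2$.

Set $f_j:=Q_0^jf$ and $N_j:=\|f_j'\|_\infty+\|f_j''\|_\infty$. Then $N_0<\infty$. The chain rule and (\ref{eZ}) give $N_{j+1}\leq(1+C_1\delta^2)N_j$ with an absolute constant $C_1$. So $N_j\leq e^{C_1\tau}N_0$ for $j\leq m$. Below, the implied constants depend only on $f$ and $\tau$. By (\ref{eZ}) and Taylor's formula,
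\[
f_j(Z_s(r))=f_j(r)+\delta f_j'(r)\cos2\pi s+O(\delta^2)\qquad(j\leq m).
\]
Therefore, uniformly in $r$,
\begin{equation} \label{eQ}
Q_1f_j=\frac\delta2f_j'+O(\delta^2),\qquad Q_lf_j=O(\delta)\quad\mbox{for all } l\neq0 .
\end{equation}
From (\ref{ePars}), (\ref{eQ}) and (\ref{ePoin}) we obtain
\[
\|f_{j+1}\|_2^2\leq\|f_j\|_2^2-\|Q_1f_j\|_2^2\leq\Big(1-\frac{\delta^2}{16}\Big)\|f_j\|_2^2+O(\delta^3).
\]
Thus $\|f_m\|_2^2\leq e^{-(\tau-1)/16}\|f\|_2^2+O(\delta)$. This settles the case $l_1=\dots=l_m=0$. In all other cases let $j$ be the least index with $l_j\neq0$. Then the norm in question is at most $\|Q_{l_j}f_{j-1}\|_2=O(\delta)$.
\end{proof}

Write $G\in L^2(\mu)$ as $G=\sum_{a\in\ZZ}e(ax)G_a(y)$, and for $j\geq0$ set
\[
[G]_j:=\sup\big\{\|Q_{l_j}\cdots Q_{l_1}G_a\|_2:\ a,l_1,\dots,l_j\in\ZZ\big\}.
\]
Each $[\,\cdot\,]_j$ is a seminorm dominated by the norm of $L^2(\mu)$. Since $\alpha$ is irrational, $[G]_0=\sup_\lambda\|P_\lambda G\|_2$.

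\begin{lemma} \label{lScale}
$\lim_{q\to\infty}[G\circ g_q]_j=[G]_{j+1}$ for every $G\in L^2(\mu)$ and $j\geq0$.
\end{lemma}

\begin{proof}
Composition with $g_q$ is an isometry of $L^2(\mu)$. So we may assume that $G_a=0$ for $|a|>N$ and that all $G_a$ are continuous. Then $G\circ g_q$ differs uniformly by $O(1/q)$ from
\[
\sum_{|a|\leq N}e(ax)G_a(Y(qx,y))=\sum_{|a|\leq N}\ \sum_{l\in\ZZ}e\big((a+lq)x\big)\,Q_lG_a(y).
\]
For $q>2N$ the frequencies $a+lq$ are distinct, so the seminorm $[\,\cdot\,]_j$ of this function equals $[G]_{j+1}$.
\end{proof}

\subsection{Composition of the steps}

\begin{proof}[Proof of Proposition {\rm \ref{pAnn}}]
Let $\eta>0$. We may assume that $F=\sum_{|a|\leq N}e(ax)F_a(y)$, where all $F_a$ are smooth on $[-1,1]$ and $\int F_0\,d\nu=0$.

{\it Step} 1. {\it A preliminary twist.} The map $\theta(x,y):=(x+Ly,y)$ belongs to $\mathcal{G}$ and commutes with $R$. The function $G:=F\circ\theta$ has coefficients $G_a(y)=e(aLy)F_a(y)$. By the Riemann--Lebesgue lemma we can fix $L$ such that $|\int G_a\,d\nu|<\eta/2$ for all $a$.

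We shall find, for every $\kappa>0$, an element $h\in\mathcal{G}$ with
\begin{equation} \label{eGoal}
[G\circ h]_0<\eta\qquad\mbox{and}\qquad D(hRh^{-1},R)\leq5\kappa .
\end{equation}
Conjugation by $\theta$ is $D$-continuous and fixes $R$. So for small $\kappa$ the map $\theta h$ satisfies Definition \ref{dDisp}.

{\it Step} 2. {\it The induction.} By Lemma \ref{lDiff} we can choose first $\tau$ and then $\delta$ such that, with $m=\lfloor\tau/\delta^2\rfloor\geq1$,
\[
[G]_m<\eta\qquad\mbox{and}\qquad 2\delta e^{C\tau}\leq\kappa .
\]
We construct $h_0=\id,h_1,\dots,h_m\in\mathcal{G}$ with the following properties:
\begin{enumerate}
\item[(a)] $[G\circ h_j]_{m-j}<\eta$;
\item[(b)] $\rho\big(h_j(x,r),h_j(x,r')\big)\leq(1+C\delta^2)^j|r-r'|+j\kappa/m$ for all $x\in\TT$ and $r,r'\in\RR$;
\item[(c)] $D(h_jRh_j^{-1},R)\leq4\kappa+j\kappa/m$.
\end{enumerate}
They hold for $j=0$, and for $j=m$ they give (\ref{eGoal}).

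Suppose that $H:=h_{j-1}$ has been constructed. Choose $\omega\in(0,\kappa)$ such that
\begin{equation} \label{eMod}
\rho(z,z')\leq\omega\quad\Longrightarrow\quad\rho(Hz,Hz')\leq\frac{\kappa}{2m}.
\end{equation}
Choose $k_0$ such that $\|n_k\alpha\|\leq\omega/2$ for $k>k_0$. There are arbitrarily large even $q$ for which $\|q\alpha\|$ is arbitrarily small. By Lemma \ref{lScale} and (\ref{eComm}), we can therefore take an even $q\geq4/\omega$ such that $h_j:=Hg_q$ satisfies (a) and
\begin{equation} \label{eEarly}
\rho_\infty(g_qR^ng_q^{-1},R^n)\leq\omega\qquad(n=\pm n_k,\ k\leq k_0).
\end{equation}

Let us check (b). The point $g_q(x,r)$ lies within $1/q\leq\omega$ of $(x,Z_{qx}(r))$, and similarly for $r'$. By (\ref{eMod}) and property (b) of $H$,
\[
\rho\big(h_j(x,r),h_j(x,r')\big)\leq\frac\kappa m+(1+C\delta^2)^{j-1}|Z_{qx}(r)-Z_{qx}(r')|+\frac{(j-1)\kappa}m .
\]
Now (b) follows from (\ref{eZ}).

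Let us check (c). Let $n=\pm n_k$ and $S:=g_qR^ng_q^{-1}$, so that $h_jR^nh_j^{-1}=HSH^{-1}$. If $k\leq k_0$, then (\ref{eEarly}) and (\ref{eMod}) give $\rho_\infty(HSH^{-1},HR^nH^{-1})\leq\kappa/(2m)$, and we apply property (c) of $H$.

If $k>k_0$, then $S$ sends an interior point $z=(x,r)$ to a point $(x',r')$ with
\[
\|x-x'\|\leq\frac\omega2+\frac2q\leq\omega,\qquad|r-r'|\leq2\delta .
\]
We pass from $(x',r')$ to $(x,r')$ using (\ref{eMod}), and then to $(x,r)$ using property (b) of $H$. This gives
\[
\rho(HSz,Hz)\leq\frac\kappa{2m}+2\delta e^{C\tau}+\kappa\leq3\kappa .
\]
Interior points are dense, so $\rho_\infty(HSH^{-1},\id)\leq3\kappa$. Also $\rho_\infty(R^n,\id)\leq\kappa$. Thus $\rho_\infty(HSH^{-1},R^n)\leq4\kappa$, and (c) holds.
\end{proof}

\section{Proof of Theorem \ref{tSurf}} \label{secSurf}

The necessity of the arithmetic condition comes from rotation numbers.

\begin{lemma} \label{lNecT}
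If a non-periodic homeomorphism of $\TT^2$ is uniformly rigid along $\uuu$, then $s_\uuu(\TT)$ contains an irrational number.
\end{lemma}

\begin{proof}
Some power $g$ of this homeomorphism is homotopic to the identity. Let $G$ be a lift of $g$ to $\RR^2$. There are $p_k\in\ZZ^2$ such that
\[
c_k:=\sup_z|G^{n_k}(z)-z-p_k|\to0 .
\]
Estimating $G^{n_kn_l}$ in two ways gives $|n_lp_k-n_kp_l|\leq n_lc_k+n_kc_l$. Hence $p_k/n_k$ converges to some $v\in\RR^2$, and $|n_kv-p_k|\leq c_k$. It remains to show that $v\notin\QQ^2$.

Suppose that $v=p/n$ with $p\in\ZZ^2$ and $n\in\NN$. Then $np_k=n_kp$ for large $k$. So the map $G_0:=G^n-p$ satisfies $G_0^{n_k}\to\id$ uniformly on $\RR^2$. By Fact \ref{fFr}(1), $G_0$ has a fixed point. It commutes with the integer translations, so it has infinitely many fixed points. The extension of $G_0$ to the sphere $\RR^2\cup\{\infty\}$ is recurrent. By Fact \ref{fKP}(1), $G_0=\id$. Thus $g^n=\id$, a contradiction.
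\end{proof}

\begin{lemma} \label{lNecS}
If a non-periodic homeomorphism of the sphere is uniformly rigid along $\uuu$, then $s_\uuu(\TT)$ contains an irrational number.
\end{lemma}

\begin{proof}
Let $g$ be the square of this homeomorphism. By Fact \ref{fKP}(1), applied to all powers of $g$, it has two fixed points and no other periodic points. Identify the complement of the fixed points with $\TT\times\RR$, and let $G$ be a lift of $g$ to $\RR^2$. There are integers $p_k$ such that $\sigma^{-p_k}G^{n_k}\to\id$ uniformly on compact sets. For $n\in\NN$ and $p\in\ZZ$ set $G_{n,p}:=\sigma^{-p}G^n$. Then, uniformly on compact sets,
\begin{equation} \label{eLift}
\sigma^{-(np_l-pn_l)}\,G_{n,p}^{\,n_l}=\big(\sigma^{-p_l}G^{n_l}\big)^n\to\id\qquad(l\to\infty).
\end{equation}
The map $G_{n,p}$ has no fixed points, so there is a small disc which is disjoint from its image. By (\ref{eLift}), this disc is positively returning if $np_l-pn_l>0$ for infinitely many $l$, and negatively returning if $np_l-pn_l<0$ for infinitely many $l$. Every point is non-wandering for $g^n$. So, by Fact \ref{fFr}(2), $G_{n,p}$ cannot have returning discs of both kinds.

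Fix $Q\in\NN$ and a disc $B$ of diameter $1/4$. For all large $k$, the map $G_{Qn_k,Qp_k+1}$ is uniformly close to $\sigma^{-1}$ on $B$, so $B$ is negatively returning for it. In the same way $B$ is positively returning for $G_{Qn_k,Qp_k-1}$. For each such $k$, the previous paragraph shows that
\[
\Big|\frac{p_l}{n_l}-\frac{p_k}{n_k}\Big|\leq\frac1{Qn_k}\qquad\mbox{for all sufficiently large } l.
\]
Hence $p_l/n_l$ converges to some $\alpha\in\RR$. As $Q$ is arbitrary, $n_k\alpha-p_k\to0$.

If $\alpha=p/n$ were rational, then $np_l=pn_l$ for large $l$. By (\ref{eLift}) and Fact \ref{fFr}(1), the map $G_{n,p}$ would have a fixed point. So $\alpha$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{tSurf}}]
(iii)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(i). Let $T$ be the given homeomorphism. If $M$ is not orientable, lift $T$ to the orientation cover. For large $k$ the $n_k$-th power of the lift is close to one of the two deck transformations, so the square of the lift is uniformly rigid along $\uuu$. If the surface has boundary, pass to its double. These operations preserve non-periodicity and the sign of the Euler characteristic. So we may assume that $M$ is closed and orientable. By Fact \ref{fKP}(2), $M$ is the torus or the sphere, and Lemmas \ref{lNecT} and \ref{lNecS} apply.

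(i)$\Rightarrow$(iii). Let $\alpha\in s_\uuu(\TT)$ be irrational. For $M=\TT^2$ apply Theorem \ref{tTor} with $v=(\alpha,0)$.

The other surfaces with $\chi(M)\geq0$ are the annulus, the disc, the sphere, the M\"obius band, the projective plane and the Klein bottle. Each of them is obtained from $\An$ by treating each boundary circle in one of three ways: it is kept, or collapsed to a point, or its points $x$ and $x+\frac12$ are identified. The image of $\mu$ is an area on $M$, and the quotient map is an isomorphism of measure spaces.

By Propositions \ref{pAnn} and \ref{pBaire}(i), there is a weakly mixing $T\in\mathcal{H}_\uuu$ which is a $D$-limit of elements of $\mathcal{G}$. Then $T\in\mathcal{G}$, so $T$ induces a homeomorphism of $M$. This homeomorphism preserves the area, is weakly mixing, and is uniformly rigid along $\uuu$.
\end{proof}

\section{Proofs of Theorems \ref{tTop} and \ref{tErg}} \label{secGen}

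A {\it seminorm} on $\ZZ$ is a non-negative, even, subadditive function $\ell$ with $\ell(0)=0$. It is a {\it norm} if it vanishes only at $0$. Every system $T$ defines the seminorm $\ell_T(n):=\rho_\infty(T^n,\id)$. Conversely, a seminorm $\ell$ defines the compact convex set
\[
L(\ell):=\big\{f\in[0,1]^\ZZ:\ |f(a)-f(b)|\leq\ell(a-b)\mbox{ for all } a,b\in\ZZ\big\},
\]
which is invariant under the shift $Sf(a):=f(a+1)$. If $\ell(n_k)\to0$, then $S$ is uniformly rigid along $\uuu$ on $L(\ell)$. Passing in this way between group topologies on $\ZZ$ and uniformly rigid systems is a well-known device, cf.\ \cite{AG}.

\begin{proof}[Proof of Theorem {\rm \ref{tTop}}]
(iii)$\Rightarrow$(ii) is clear. For (ii)$\Rightarrow$(i) use the topology given by the norm $\ell_T$.

(i)$\Rightarrow$(iii). Since $\ZZ$ is countable, each of its Hausdorff group topologies admits a continuous norm. So there is a norm $\ell$ with $\ell(n_k)\to0$.

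We may assume that $(\ZZ,\ell)$ is not totally bounded. Indeed, otherwise its completion is an infinite compact group, and the values of the characters of this group at $1$ form an infinite subgroup of $s_\uuu(\TT)$. Then we replace $\ell$ by $\ell_T$, where $T$ is given by Theorem \ref{tTor}. The norm $\ell_T$ is not totally bounded, because the weakly mixing homeomorphism $T$ is not equicontinuous. After rescaling, we may assume that finitely many open balls of radius $1$ never cover $\ZZ$.

Every $1$-Lipschitz function from a subset of $(\ZZ,\ell)$ to $[0,1]$ extends to an element of $L(\ell)$. There is an infinite $1$-separated subset of $\ZZ$, and on it the values can be prescribed arbitrarily. So $L(\ell)$ is infinite-dimensional. By Keller's theorem \cite{Kel} it is homeomorphic to the Hilbert cube.

Let $V_1,\dots,V_4$ be non-empty open subsets of $L(\ell)$. Choose $f_i\in V_i$ and a finite set $I\subset\ZZ$ such that $V_i$ contains every element of $L(\ell)$ which agrees with $f_i$ on $I$. Choose $n\in\NN$ with $\ell(n+a-b)\geq1$ for all $a,b\in I$. The function which equals $f_1$ on $I$ and $S^{-n}f_2$ on $n+I$ is $1$-Lipschitz. Its extension lies in $V_1\cap S^{-n}V_2$. For the same reason $V_3\cap S^{-n}V_4\neq\emptyset$. Thus $S$ is topologically weakly mixing.
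\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{tErg}}]
(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii). Let $T$ be the given system and let $q\in\NN$. There is a point $x$ in the support of the ergodic measure (respectively, in the minimal system) with $c:=\frac13\rho(x,T^qx)>0$. Set
\[
B:=\{z:\ \rho(z,x)<c,\ \rho(T^qz,T^qx)<c\},\qquad\varepsilon_k:=\frac{\ell_T(n_k)}{c}+\frac1k .
\]
If $n\in U_\varepsilon$, then $\ell_T(n)<c$, and hence $T^{q+n}B\cap B=\emptyset$. So for every point $z$ the set $A:=\{a\in\ZZ:\ T^az\in B\}$ satisfies $(A-A)\cap(q+U_\varepsilon)=\emptyset$. This set has positive density for almost every $z$ (respectively, it is syndetic for every $z$).

If $s_\uuu(\TT)$ is infinite, then both versions of (ii) hold by Theorem \ref{tTor}, and nothing remains to be proved. So we assume from now on that $s_\uuu(\TT)$ is finite.

(iii)$\Rightarrow$(i). Let $q$ be the order of $s_\uuu(\TT)$, and take $\varepsilon$ and $A$ for this $q$. The formula
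\[
\ell(n):=\inf\Big(\{1\}\cup\Big\{\sum|a_k|\varepsilon_k:\ n=\sum a_kn_k\Big\}\Big),
\]
where the sums are finite and $a_k\in\ZZ$, defines a seminorm with $\ell(n_k)\to0$ and $U_\varepsilon=\{n:\ell(n)<1\}$. The function $f(n):=\inf_{a\in A}\ell(n-a)$ belongs to $L(\ell)$. It equals $0$ on $A$ and $1$ on $A+q$. Hence, for every $a\in A$, the point $S^af$ lies in the closed set
\[
K:=\{\psi\in L(\ell):\ \psi(0)=0,\ \psi(q)=1\}.
\]
If $A$ has positive upper density, then some limit of empirical measures along the orbit of $f$ gives positive mass to $K$, and so does one of its ergodic components. If $A$ is syndetic, then every minimal subset of the orbit closure of $f$ meets $K$.

It remains to exclude a periodic orbit which meets $K$. The period $p$ of such an orbit does not divide $q$. On the other hand, uniform rigidity forces $p$ to divide $n_k$ for all large $k$. So $1/p\in s_\uuu(\TT)$ and $p$ divides $q$, a contradiction.

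(i)$\Rightarrow$(ii). If $e(\lambda)$ is a measurable (respectively, continuous) eigenvalue of $T$, then $\lambda\in s_\uuu(\TT)$. So these eigenvalues form the group of $p$-th roots of unity for some $p\in\NN$. The level sets of an eigenfunction for $e(1/p)$ give a measurable (respectively, clopen) partition $X_0,TX_0,\dots,T^{p-1}X_0$. The first return map to $X_0$ is $T^p$. It is ergodic for a non-atomic measure (respectively, minimal on an infinite space).

Let $\psi$ be an eigenfunction of $T^p$ on $X_0$, and write its eigenvalue as $e(p\lambda)$. The formula $\psi(T^jx):=e(j\lambda)\psi(x)$, where $x\in X_0$ and $0\leq j<p$, extends $\psi$ to an eigenfunction of $T$ with eigenvalue $e(\lambda)$. Therefore $e(p\lambda)=1$, and $\psi$ is constant on $X_0$.

In the ergodic case this means that $T^p$ is weakly mixing on $X_0$, and we restrict $T^p$ to the support of the conditional measure on $X_0$. In the minimal case $T^p|_{X_0}$ has no non-constant continuous eigenfunctions, so it is topologically weakly mixing by \cite{KR}. In both cases $T^p$ is uniformly rigid along $\uuu$.
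\end{proof}

Recall that $\Lambda\subseteq\ZZ\setminus\{0\}$ is a {\it set of recurrence} if and only if it meets $A-A$ for every set $A$ of positive upper density. This property survives the removal of a finite subset of $\Lambda$, as one sees by intersecting $A$ with a suitable residue class of a large modulus.

\begin{fact} {\rm (Griesmer \cite{Gri})} \label{fGri}
There is an infinite set $\Lambda\subset\ZZ$ along which a non-trivial weakly mixing automorphism is rigid, and all of whose translates are sets of recurrence.
\end{fact}

\begin{proof}[Proof of Corollary {\rm \ref{cGri}}]
Let $\uuu$ enumerate $\{|n|:n\in\Lambda\}\setminus\{0\}$, where $\Lambda$ is as in Fact \ref{fGri}. Then $\uuu$ is a rigidity sequence. In particular $\Lambda$ does not contain all negative integers, so $0\notin q+\Lambda$ for some $q\in\NN$. For every $\varepsilon$, the set $q+U_\varepsilon$ contains all but finitely many elements of $q+\Lambda$. Hence it meets $A-A$ for every $A$ of positive upper density, and condition (iii) of Theorem \ref{tErg} fails.
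\end{proof}

\section{Open questions}

(I) {\it Smoothness}. Remark \ref{rSmooth} gives smooth examples on tori when $s_\uuu(\TT)$ contains a Liouville number. Our method gives no information on the following Diophantine case.

\begin{problem}
Is the Fibonacci sequence a uniform rigidity sequence of an area-preserving weakly mixing $C^\infty$ diffeomorphism of a compact surface?
\end{problem}

(II) {\it Higher dimensions}. By Theorem \ref{tTor}, the arithmetic condition of Theorem \ref{tSurf} is sufficient on every torus of dimension at least two. It is not necessary on $\TT^\infty$.

\begin{problem}
Let a non-periodic homeomorphism of a compact connected manifold be uniformly rigid along $\uuu$. Must $s_\uuu(\TT)$ contain an irrational number?
\end{problem}

For $n_k=p^k$, a positive answer would exclude faithful actions of the $p$-adic integers on such manifolds.

\begin{thebibliography}{99}

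\bibitem{Ad} T.~Adams, Tower multiplexing and slow weak mixing, Colloq. Math. \textbf{138} (2015), 47--71.

\bibitem{AG} E.~Akin, E.~Glasner, Residual properties and almost equicontinuity, J. Anal. Math. \textbf{84} (2001), 243--286.

\bibitem{AK} D.V.~Anosov, A.B.~Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{23} (1970), 3--36.

\bibitem{BGM} C.~Badea, S.~Grivaux, \'E.~Matheron, Rigidity sequences, Kazhdan sets and group topologies on the integers, J. Anal. Math. \textbf{143} (2021), 313--347.

\bibitem{BJLR} V.~Bergelson, A.~del Junco, M.~Lema\'nczyk, J.~Rosenblatt, Rigidity and non-recurrence along sequences, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1464--1502.

\bibitem{DS} S.~Donoso, S.~Shao, Uniformly rigid models for rigid actions, Studia Math. \textbf{236} (2017), 13--31; arXiv:1508.03366.

\bibitem{Egg} H.G.~Eggleston, Sets of fractional dimensions which occur in some problems of number theory, Proc. London Math. Soc. (2) \textbf{54} (1952), 42--93.

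\bibitem{EG} T.~Eisner, S.~Grivaux, Hilbertian Jamison sequences and rigid dynamical systems, J. Funct. Anal. \textbf{261} (2011), 2013--2052.

\bibitem{FH} A.~Fathi, M.R.~Herman, Existence de diff\'eomorphismes minimaux, Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{FT} B.~Fayad, J.-P.~Thouvenot, On the convergence to $0$ of $m_n\xi \bmod 1$, Acta Arith. \textbf{165} (2014), 327--332.

\bibitem{Fr} J.~Franks, Generalizations of the Poincar\'e--Birkhoff theorem, Ann. of Math. \textbf{128} (1988), 139--151; erratum, ibid. \textbf{164} (2006), 1097--1098.

\bibitem{GM} S.~Glasner, D.~Maon, Rigidity in topological dynamics, Ergodic Theory Dynam. Systems \textbf{9} (1989), 309--320.

\bibitem{GW} E.~Glasner, B.~Weiss, Three zutot, Topol. Methods Nonlinear Anal. \textbf{49} (2017), 351--358.

\bibitem{Gri} J.T.~Griesmer, Recurrence, rigidity, and popular differences, Ergodic Theory Dynam. Systems \textbf{39} (2019), 1299--1316.

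\bibitem{JKLSS} J.~James, T.~Koberda, K.~Lindsey, C.E.~Silva, P.~Speh, On ergodic transformations that are both weakly mixing and uniformly rigid, New York J. Math. \textbf{15} (2009), 393--403; arXiv:0809.4406.

\bibitem{Kel} O.-H.~Keller, Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum, Math. Ann. \textbf{105} (1931), 748--758.

\bibitem{KR} H.B.~Keynes, J.B.~Robertson, Eigenvalue theorems in topological transformation groups, Trans. Amer. Math. Soc. \textbf{139} (1969), 359--369.

\bibitem{KP} B.~Kolev, M.-C.~P\'erou\`eme, Recurrent surface homeomorphisms, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998), 161--168.

\bibitem{Kun} P.~Kunde, Uniform rigidity sequences for weak mixing diffeomorphisms on $\TT^2$, arXiv:1411.2638.

\bibitem{OU} J.C.~Oxtoby, S.M.~Ulam, Measure-preserving homeomorphisms and metrical transitivity, Ann. of Math. \textbf{42} (1941), 874--920.

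\bibitem{Yan} K.B.~Yancey, On weakly mixing homeomorphisms of the two-torus that are uniformly rigid, J. Math. Anal. Appl. \textbf{399} (2013), 524--540.

\bibitem{ZP} E.G.~Zelenyuk, I.V.~Protasov, Topologies on abelian groups, Math. USSR Izv. \textbf{37} (1991), 445--460.

\end{thebibliography}

\end{document}
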